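# Two-dimensional pin⁻ TQFTs: classification and the exact range of the state sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turzillo constructed state sums for two-dimensional pin⁻ TQFTs and showed that they include all unitary invertible theories. He left open the algebraic characterization of pin⁻ TQFTs, and whether all of them are state sums. We settle both problems. We present the pin⁻ bordism category by generators and relations. We determine exactly which theories his construction produces, for arbitrary crossing maps. With a central vertex weight, the construction produces precisely the semisimple theories, and these include all unitary ones. Finally, we characterize the partition functions of all pin⁻ TQFTs in super vector spaces.

## 1. Introduction

"Pin" means pin⁻. Let Bord be the category of closed pin 1-manifolds and pin bordisms, taken up to pin diffeomorphism rel boundary. Its objects are disjoint unions of the bounding (NS) circle $S_0$ and the nonbounding (R) circle $S_1$. A *pin TQFT* in a symmetric monoidal category $\mathcal V$ is a symmetric monoidal functor $\mathrm{Bord}\to\mathcal V$. No spin-statistics relation is imposed. The *partition function* of a TQFT is its restriction to closed connected surfaces.

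We write sVect for finite-dimensional complex super vector spaces, ABK for the Arf–Brown–Kervaire invariant, $\chi$ for the Euler characteristic, and $\zeta=e^{i\pi/4}$.

### Previously known results

* Turzillo [Tu] extended the spin state sums of Barrett and Tavares [BT] to pin surfaces. He obtained all unitary invertible theories and many others. His input includes a general crossing map, but he analysed the output only for superalgebras with the Koszul crossing. The two problems above are left open in §II.5 and in a footnote to §IV.2 of [Tu].
* Presentations of bordism categories are known for unoriented surfaces [TT], spin surfaces [MS] and $r$-spin surfaces [SS]. Spin and $r$-spin state sums in general targets are constructed in [NR, RS].
* Invertible pin theories are treated in [DG]. Müller and Stehouwer [MüS] use the cobordism hypothesis to classify fully extended theories in superalgebras with reflection structure and spin-statistics. These theories come from semisimple algebras.
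* Partition functions are characterized for oriented surfaces in [KOK], and for $r$-spin surfaces, with the target category allowed to vary, in [CMS].

To my knowledge, Theorems A, B and C below are new.

### The classification

We write morphisms of $\mathcal V$ using variables. A change in the order of the variables means that the symmetry of $\mathcal V$ is applied. In sVect this hides Koszul signs, which we restore when computing with specific vectors.

**Definition 1.** A *pin Frobenius algebra* in $\mathcal V$ consists of objects $C_0,C_1$, products $C_a\otimes C_b\to C_{a+b}$ (indices mod 2), and morphisms
$$1,\theta_+,\theta_-:\mathbf 1\to C_0,\qquad \varepsilon:C_0\to\mathbf 1,\qquad c_a=c_a'\otimes c_a'':\mathbf 1\to C_a\otimes C_a,\qquad \tau:C_a\to C_a .$$
Put $h_{a,j}=\tau^j(c_a')c_a''$. The axioms are:

* **(P1)** The product is associative with unit $1$, and $\varepsilon(xc_a')c_a''=x=c_a'\,\varepsilon(c_a''x)$ on $C_a$.
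* **(P2)** $xy=y\,\tau^{2b}(x)$ for $y\in C_b$.
* **(P3)** $\tau(xy)=\tau(y)\tau(x)$, $\tau(1)=1$ and $\varepsilon\tau=\varepsilon$. Also $\tau^2=\mathrm{id}$ on $C_0$ and $\tau^4=\mathrm{id}$ on $C_1$.
* **(P4)** $h_{0,0}=h_{1,0}$.
* **(P5)** $\theta_\pm x=\theta_\pm\tau(x)$ for $x\in C_0$, and $\theta_+y=\theta_-\tau(y)$ for $y\in C_1$.
* **(P6)** $\theta_+\theta_-=h_{0,1}$, $\ \theta_+^2=h_{1,1}$, $\ \theta_-^2=h_{1,3}$.

**Theorem A.** *Bord is equivalent to the free symmetric monoidal category on a pin Frobenius algebra. Hence, for every $\mathcal V$, pin TQFTs in $\mathcal V$ are classified by pin Frobenius algebras in $\mathcal V$, with $C_a=Z(S_a)$.*

Here are two families in sVect, for $\alpha\in\mathbb C^\times$ and $k\in\mathbb Z$.

* $I(\alpha,k)$ has $C_0=\mathbb C$ and $C_1=\mathbb C\Gamma$, with $\Gamma$ of parity $k$, and
$$\Gamma^2=1,\qquad \varepsilon(1)=\alpha^2,\qquad \tau\Gamma=i^k\Gamma,\qquad \theta_\pm=\zeta^{\pm k}/\alpha .$$
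Its partition function is $\alpha^\chi\mathrm{ABK}^k$. Note that $I(\alpha,k)=I(-\alpha,k+4)$.
* $D(\alpha,k)$ is the Frobenius algebra $I(\alpha,k)\oplus I(\alpha,k)$, with $\tau(x,y)=(\tau y,\tau x)$ and $\theta_\pm=0$. Its partition function is $2\alpha^\chi\mathrm{ABK}^k$ on orientable surfaces and $0$ on the others.

A theory in sVect is *semisimple* if $C_0$ is a semisimple algebra. As in [Tu], it is *unitary* if its state spaces have positive definite Hermitian forms for which reflecting a bordism gives the adjoint map.

### The range of the state sum

We call the input of [Tu] a *Turzillo datum*. It consists of a complex Frobenius algebra $A$, a crossing $\lambda:A\otimes A\to A\otimes A$, a half twist $\tau$ and a vertex weight $R\in\mathbb C^\times$. Its axioms are recalled in §5.2. We also use the following variant, in which the vertex weight need not be a scalar. This follows the idea of the window element in [LP].

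**Definition 2.** A *half twist algebra in $\mathcal V$* is a Frobenius algebra $A$, with counit $\varepsilon$ and copairing $c'\otimes c''$, and an anti-automorphism $\tau$, such that
$$\tau^4=\mathrm{id},\qquad \varepsilon\tau=\varepsilon,\qquad \varepsilon(xy)=\varepsilon(y\,\tau^2x),$$
and $c'c''$ is invertible. Its *vertex weight* is $R=(c'c'')^{-1}$.

We say that a theory *arises* from a Turzillo datum if its partition function is the state sum of the datum and its algebra $C_0$ is isomorphic to the NS algebra of the datum.

**Theorem B.**

1. *Every half twist algebra $A$ in an idempotent complete $\mathcal V$ defines a pin TQFT $Z_A$, generalizing Turzillo's construction.*
2. *For a pin TQFT $Z$ in sVect, the following are equivalent: $Z\cong Z_A$ for some $A$ in sVect; $Z$ is semisimple; $Z$ is a direct sum of theories $I(\alpha_j,k_j)$ and $D(\alpha_j,k_j)$. Every unitary theory satisfies these conditions.*
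3. *$Z$ arises from a Turzillo datum, with any crossing, if and only if it is such a direct sum and all the numbers $\alpha_j2^{-k_j/2}$ are rational multiples of one another. The state sums of Turzillo data are exactly the partition functions of these theories.*

For example, $1$ and $\mathrm{ABK}$ are state sums of Turzillo data, but $1+\mathrm{ABK}$ is not, whatever the crossing.

### All partition functions

There are five closed connected pin surfaces with $\chi=0$: the tori $T_0,T_4$ and the Klein bottles $K_0,K_2,K_6$. The subscript $\beta$ means that $\mathrm{ABK}=\zeta^\beta$.

**Theorem C.** *A complex function $f$ on diffeomorphism classes of closed connected pin surfaces is the partition function of a pin TQFT in sVect if and only if both of the following hold.*

1. *On surfaces with $\chi<0$, it agrees with the partition function of a semisimple theory.*
2. *The list $(f(T_0),f(K_0))$ is a virtual character of $\mathbb Z/2$, and $(f(T_0),f(K_2),f(T_4),f(K_6))$ is a virtual character of $\mathbb Z/4$.*

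Thus every such partition function agrees with that of some $Z_A$ on all but at most eight surfaces.

## 2. Topological facts used

Homology and cohomology have $\mathbb Z/2$ coefficients.

**(F1)** [KT] Pin structures on a closed surface $X$ correspond naturally and bijectively to functions $q:H_1(X)\to\mathbb Z/4$ with $q(x+y)=q(x)+q(y)+2\,x\cdot y$. A class $a\in H^1(X)$ acts by $q\mapsto q+2a$. A two-sided embedded circle of type $S_b$ has $q=2b$. By definition,
$$\mathrm{ABK}(X)=|H_1(X)|^{-1/2}\sum_x i^{q(x)}.$$
We use the sign convention for $q$ of [Tu].

**(F2)** A pin structure on the boundary of a compact connected surface $M$ extends over $M$ if and only if the number of circles $S_1$ is even. The extensions, up to isomorphism rel boundary, form a torsor over $H^1(M,\partial M)\cong H_1(M)$. This is standard obstruction theory; see [KT].

**(F3)** [DG] There is a pin TQFT $W$ in sVect with partition function ABK. It sends $S_0$ to an even line, $S_1$ to an odd line, and every bordism to an isomorphism.

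**(F4)** A connected unoriented surface with given parametrized boundary circles is classified as follows. If it is nonorientable, the invariant is its number of crosscaps. If it is orientable, the invariants are its genus and the list recording which parametrizations agree with an orientation, up to reversing all entries. In the unoriented bordism category, the circle is a commutative Frobenius algebra with a Frobenius involution $\tau$ (reflection) and an element $\theta$ (the Möbius band). They satisfy $\theta\tau(x)=\theta x$ and $\theta^2=\tau(c')c''$ [TT].

## 3. Proof of Theorem A

### 3.1 The theory $W$ detects pin structures

**Lemma 1.** *Let $M$ be a connected bordism between fixed pin 1-manifolds, and let $s,s'$ be pin structures on $M$ rel boundary.*

*(a) For $z\in H_1(M)$ we have $W(M,s+z)=i^{-q(z)}W(M,s)$, where $q$ is computed from $s$. This factor is $\pm1$ if $M$ is orientable.*

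*(b) If $W(M,s)=W(M,s')$, then $(M,s)=(M,s')$ in Bord.*

*Proof.* By duality we may assume $M:\emptyset\to Y$. By (F2), choose a connected pin bordism $P:Y\to\emptyset$, taking $P=\emptyset$ if $Y=\emptyset$. Put $X=M\cup P$.

The map $H^1(M,\partial M)=H^1(X,P)\to H^1(X)$ is injective, because $H^0(X)\to H^0(P)$ is onto. So $s$ is determined by the function $q$ that it induces on $H_1(X)$. This map is Poincaré dual to $H_1(M)\to H_1(X)$, so $s+z$ induces
$$q'(x)=q(x)+2\,x\cdot z=q(x+z)-q(z).$$
Summing over $x$ gives $\mathrm{ABK}(q')=i^{-q(z)}\mathrm{ABK}(q)$. Since $W(P)$ is invertible, the formula in (a) follows. If $M$ is orientable, then $z\cdot z=0$ and $q(z)$ is even.

For (b), write $s'=s+z$ with $z\ne0$. Then $q(z)=0$ by (a). Represent $z$ by an embedded 1-manifold in the interior of $M$. Band sums make it a single circle, which is two-sided because $z\cdot z=0$. The Dehn twist $T$ about this circle satisfies
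$$q(T_*x)=q\big(x+(x\cdot z)z\big)=q(x)+2\,x\cdot z=q'(x).$$
Hence $T^*s=s'$. ∎

### 3.2 The generators

We put pin structures on the standard unoriented generators so that $W$ sends them to the structure maps of $I(1,1)$.

* **Discs.** These have unique pin structures. The unit disc defines $1\in W(S_0)$, and $\varepsilon(1)=\mathrm{ABK}(S^2)=1$.
* **Products.** A product with an input $S_0$ is obtained by removing a disc from an identity cylinder. On the pair of pants $S_1\sqcup S_1\to S_0$ choose any pin structure. Then choose $\Gamma\in W(S_1)$ with $\Gamma^2=1$.
* **Copairings.** Choose a pin structure $c_a$ on the bent cylinder. The composite $x\mapsto\varepsilon(xc_a')c_a''$ is a pin structure on the identity cylinder. By Lemma 1(a), $W(c_0)=1\otimes1$ and $W(c_1)=\pm\Gamma\otimes\Gamma$. Changing $c_1$ by its core circle if necessary, we make the sign $+$.
* **Reflections.** Choose a pin structure $\tau$ on each reflection cylinder. Uniqueness of the disc gives $\tau(1)=1$. Write $W(\tau)\Gamma=t\Gamma$. Then $t$ is the ABK invariant of the Klein bottle $\varepsilon(\tau(c_1')c_1'')$. Its two crosscap classes satisfy $q(z_1)+q(z_2)=2$, so $t=\pm i$. Changing $\tau$ by its core circle if necessary, we make $t=i$.
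* **Crosscaps.** Let $\theta_\pm$ be the complement of a disc in the projective plane with $\mathrm{ABK}=\zeta^{\pm1}$.

Each of (P1)–(P6) equates two connected bordisms. Their underlying unoriented bordisms agree by (F4). Their images under $W$ agree because $I(1,1)$ satisfies the axioms. By Lemma 1(b), all the axioms hold in Bord.

We obtain an essentially surjective symmetric monoidal functor $\Phi:\mathcal F\to\mathrm{Bord}$, where $\mathcal F$ is the free symmetric monoidal category on a pin Frobenius algebra.

### 3.3 Normal forms

Put $h=h_{0,0}=h_{1,0}$ and $\tilde h=h_{1,2}$. By (P2), $C_0$ is central.

**Lemma 2.** *In any pin Frobenius algebra the following hold, where $y,y_1,y_2\in C_1$.*

*(a) $\varepsilon(\tau(x)z)=\varepsilon(x\tau(z))$ and $\tau(c_a')\otimes c_a''=c_a'\otimes\tau(c_a'')$. Moreover, $\tau$ fixes $\theta_\pm$ and every $h_{a,j}$.*

*(b) $\tau^2(y_1)y_2=y_1\tau^2(y_2)$, $\quad\theta_+\tau(y_1)y_2=\theta_+y_1\tau(y_2)$, $\quad\tilde hy=h\tau^2(y)$.*

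*(c) $\tilde h^2=h^2$, $\quad\theta_\pm h=\theta_\pm\theta_+\theta_-$, $\quad\theta_\pm\tilde h=\theta_\mp^3$, $\quad\theta_+^4=\theta_-^4$.*

*Proof.* (a) For $x,z\in C_a$, axioms (P3) and (P2) give
$$\varepsilon(\tau(x)z)=\varepsilon(\tau(z)\tau^2(x))=\varepsilon(x\tau(z)).$$
The identity for $c_a$ follows by (P1). For $x\in C_0$ we have $\varepsilon(\tau(\theta_\pm)x)=\varepsilon(\theta_\pm\tau(x))=\varepsilon(\theta_\pm x)$, so $\tau$ fixes $\theta_\pm$. Finally,
$$\tau(h_{a,j})=\tau(c_a'')\tau^{j+1}(c_a')=\tau^{j+1}(c_a')\tau^3(c_a'')=h_{a,j}.$$

(b) For the first identity, apply the automorphism $\tau^2$, which is trivial on $C_0$. In the second, both sides equal $\theta_-\tau(y_1)\tau(y_2)$. For the third, apply the first twice to $\tau^2(c_1')c_1''y$.

(c) By (b), $\tilde h^2=\tilde h\,\tau^2(c_1')c_1''=hc_1'c_1''=h^2$. Applying (P5) to the first leg of $c_a$ gives $\theta_\pm h_{0,0}=\theta_\pm h_{0,1}$ and $\theta_+h_{1,j}=\theta_-h_{1,j+1}$. With (P6), these give the next two identities. Then $\theta_+^4=\theta_+\theta_-\tilde h=\theta_-^4$. ∎

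**Lemma 3.** *Consider a connected string diagram in $\mathcal F$ with inputs $x_1,\dots,x_n$ and no outputs. Suppose that exactly the first $r$ inputs lie in $C_1$. The diagram equals one of the following, where $g\ge0$, $k\ge1$ and $e_\nu\in\{0,1\}$.*

*If $r=0$:*
$$\varepsilon\big(h^{g-b}\tilde h^b\,x_1\tau^{e_2}(x_2)\cdots\tau^{e_n}(x_n)\big),\quad 0\le b\le\min(g,1),$$
$$\varepsilon\big(\theta_+^{k-b}\theta_-^b\,x_1\cdots x_n\big),\quad 0\le b\le\min(k,3).$$

*If $r>0$:*
$$\varepsilon\big(h^g\,\tau^{2b}(x_1)\tau^{e_2}(x_2)\cdots\tau^{e_n}(x_n)\big),\quad 0\le b\le1,$$
$$\varepsilon\big(\theta_+^k\,\tau^b(x_1)x_2\cdots x_n\big),\quad 0\le b\le3.$$

*Proof.* Call $\varepsilon(w\,\tau^{j_1}(x_1)\cdots\tau^{j_n}(x_n))$ a *word* if $w$ is a monomial in the $\theta_\pm$ and $h_{a,j}$. By (P2), the factors of a word can be put in any order, at the cost of changing exponents by even numbers.

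In the diagram, substitute
$$xy=\varepsilon(xyc')c'',\quad \tau(x)=\varepsilon(\tau(x)c')c'',\quad 1=\varepsilon(c')c'',\quad \theta_\pm=\varepsilon(\theta_\pm c')c''.$$
It becomes a connected network of words, with some pairs of inputs joined by copairings. We remove these copairings one at a time.

If a copairing joins two different words, reorder them and use
$$\varepsilon\big(X\tau^j(c')\big)\,\varepsilon\big(\tau^l(c'')Y\big)=\varepsilon\big(X\tau^{j+l}(Y)\big).$$
The result is a word, by (P3) and Lemma 2(a). If a copairing joins two inputs of one word, make them adjacent and use $\tau^j(c_a')\tau^l(c_a'')=h_{a,j+l}$. So the diagram equals a single word. By (P6), its monomial $w$ may be written in $h,\tilde h,\theta_\pm$.

Suppose that $w$ contains no $\theta_\pm$. Applying $\tau$ to the whole argument of $\varepsilon$ and restoring the order changes the parity of every exponent. So we may take $j_1$ even. If $r=0$, use $\tilde h^2=h^2$. If $r>0$, use Lemma 2(b) to eliminate $\tilde h$ and to move every $\tau^2$ onto $x_1$.

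Suppose that $w$ contains some $\theta_\pm$. Lemma 2(c) eliminates $h$ and $\tilde h$, and (P5) removes $\tau$ from the inputs in $C_0$. If $r=0$, use $\theta_-^4=\theta_+^4$. If $r>0$, eliminate $\theta_-$ by (P5) and move every $\tau$ onto $x_1$ by Lemma 2(b). ∎

### 3.4 The functor $\Phi$ is fully faithful

By the duality in (P1), it suffices to consider morphisms with no outputs. Components of a diagram correspond to components of its bordism. So it suffices to show that every connected pin bordism $M$ with no outputs is the image of exactly one normal form.

By (F4), the underlying unoriented bordism of $M$ determines a unique choice of $(g,e_2,\dots,e_n)$ or of $k$. Only $b$ remains. Increasing $b$ by one multiplies the value of $W$ by $-1$ in the orientable cases. It multiplies it by $-i$ (if $r=0$) or $i$ (if $r>0$) in the nonorientable cases. Hence different allowed values of $b$ give different bordisms.

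It remains, by Lemma 1(b), to show that some $b$ gives the value $W(M)$.

If $r>0$, Lemma 1(a) allows at most two values in the orientable case and four in the nonorientable case. The normal forms attain that many.

If $r=0$, then $W(M)$ is the ABK invariant of the surface obtained by capping off the boundary. By (F1), this is $1$ for a sphere and $\pm1$ for other orientable surfaces. For $k$ crosscaps it is $\zeta^{k-2b}$ with $0\le b\le k$. The normal forms attain all these values. This proves Theorem A. ∎

## 4. Theories in super vector spaces

Let $C$ be a pin Frobenius algebra in sVect, and let $L_x$ denote left multiplication by $x$. For an even endomorphism $\varphi$ of $C_a$, the supertrace is the categorical trace. In our variable notation, this gives
$$\operatorname{str}\varphi=\varepsilon(c_a''\,\varphi(c_a'))=\varepsilon(\tau^2\varphi(c_a')\,c_a'').$$
Hence, for even $x\in C_0$,
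$$\varepsilon(x\,h_{a,j})=\operatorname{str}\big(L_x\tau^{j+2}\mid C_a\big).\tag{1}$$
This uses only (P1)–(P3). For odd $x$, the left side vanishes by parity.

The algebra $C_0$ is supercommutative. Let $J$ be its nilradical. It is a product of local algebras $eC_0$, where $e$ runs over its primitive idempotents. These idempotents are permuted by $\tau$. So
$$C=C^{\rm ss}\oplus C^{\rm nil}$$
as pin Frobenius algebras, where $C^{\rm ss}$ collects the idempotents with $eJ=0$. Partition functions add under direct sums.

**Lemma 4.** *$C$ is semisimple if and only if $h$ is invertible. The partition function of $C^{\rm nil}$ vanishes on surfaces with $\chi<0$.*

*Proof.* For even $x\in J$, the map $L_x$ is nilpotent and commutes with $\tau^2$. So (1) gives $\varepsilon(Jh)=\varepsilon(J\tilde h)=0$. Since $J$ is an ideal and the pairing is nondegenerate, $Jh=J\tilde h=0$.

If $h$ is invertible, it follows that $J=0$. If $J=0$, then $h=\sum_e e/\varepsilon(e)$ is invertible.

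Now let $C=C^{\rm nil}$. In each local factor, $h$ and $\tilde h$ annihilate a nonzero ideal, so $h,\tilde h\in J$. Then $\theta_\pm^3=\theta_\mp\tilde h\in J$, so $\theta_\pm\in J$. Therefore $h^2$, $h\tilde h$, $\theta_\pm h$ and $\theta_\pm\tilde h$ all vanish. By Lemma 2(c), every cubic monomial in $\theta_\pm$ vanishes too. Now apply the normal forms with $n=0$. ∎

**Lemma 5.** *A semisimple theory is a direct sum of theories $I(\alpha,k)$ and $D(\alpha,k)$. Among semisimple theories, it is determined by its partition function.*

*Proof.* Let $e$ be a primitive idempotent and put $s=\varepsilon(e)\neq0$. By (P4), $eh_{1,0}=e/s$, so $eC_1\ne0$. By nondegeneracy there are $y_1,y_2\in eC_1$ with $y_1y_2=e$. Any $y\in eC_1$ equals $y_1(y_2y)\in\mathbb Cy_1$. So $eC_1$ is a line, of some parity $p$. Choose a generator $\Gamma$ with $\Gamma^2=e$. Then (P2) gives $\tau^2\Gamma=(-1)^p\Gamma$, and so
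$$eh=e/s,\qquad e\tilde h=(-1)^pe/s.\tag{2}$$

If $\tau e=e$, then $\tau\Gamma=i^k\Gamma$ with $k\equiv p \pmod 2$. By (P6) and (P5), $e\theta_+^2=i^ke/s$ and $e\theta_-=i^{-k}e\theta_+$. Defining $\alpha$ by $e\theta_+=\zeta^ke/\alpha$, we find $eC\cong I(\alpha,k)$.

If $\tau e\ne e$, multiply $\theta_\pm e=\theta_\pm\tau(e)$ by $e$ to see that both sides vanish. The summand with basis $e,\Gamma,\tau e,\tau\Gamma$ is then determined by $(s,p)$. It is $D(\alpha,p)$ with $\alpha^2=s$.

For the last claim, consider the values $\varepsilon(\theta_+^a\theta_-^b)$ with $a,b\ge1$. A summand $D$ contributes $0$. A summand $I(\alpha,k)$ contributes $\alpha^2u^av^b$, where the pair $(u,v)=(\zeta^k/\alpha,\zeta^{-k}/\alpha)$ determines that summand. Linear independence of characters recovers the multiplicities of the summands $I$. After subtracting them, the same argument applied to $\varepsilon(h^a\tilde h^b)$, using (2), recovers the summands $D$. ∎

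**Lemma 6.** *A unitary theory is semisimple.* (Compare [DJ] for oriented theories.)

*Proof.* The product $m:C_0\otimes C_0\to C_0$ is onto, so $mm^\dagger$ is invertible. This operator is the value of the doubled pair of pants. Capping off that bordism gives a torus with a nonseparating circle $S_0$, and this torus has $\mathrm{ABK}=1$. By Lemma 1(b), $mm^\dagger=L_h$. Now apply Lemma 4. ∎

## 5. Proof of Theorem B

### 5.1 The theory $Z_A$

Let $A$ be a half twist algebra in an idempotent complete $\mathcal V$. As in Lemma 2(a), $\tau$ is self-adjoint for the pairing $\varepsilon(xy)$. The following identities are checked by applying $\varepsilon(y\,\cdot)$ to the first factor:
$$xc'\otimes c''=c'\otimes c''x,\qquad c'x\otimes c''=c'\otimes\tau^2(x)c'',\tag{3}$$
$$\tau(c')\otimes c''=c'\otimes\tau(c''),\qquad c''\otimes c'=\tau^2(c')\otimes c''.\tag{4}$$
In particular, $R$ is central and fixed by $\tau$.

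**State spaces.** Following [BT, NR], for $a\in\{0,1\}$ put
$$P_a(x)=R\,c'x\,\tau^{2a}(c'').$$
By (3), $z=P_a(x)$ satisfies
$$yz=z\,\tau^{2a}(y)\qquad(y\in A).\tag{5}$$
Conversely, (5) implies $P_a(z)=Rc'c''z=z$. So $P_a$ is idempotent, and its image $C_a$ is characterized by (5).

It follows that $1\in C_0$, that $C_aC_b\subset C_{a+b}$ and that $\tau C_a\subset C_a$. For $z\in C_0$ we have $\varepsilon(yz)=\varepsilon(zy)=\varepsilon(y\tau^2z)$, so $\tau^2z=z$. Define
$$\varepsilon_C(z)=\varepsilon(Rz),\qquad c_a=R^{-1}P_a(c')\otimes c'',\qquad \theta_\pm=\tau^{\pm1}(c')c''.$$
Axioms (P2) and (P3) hold by the preceding remarks. We check the others.

**(P1).** For $z\in C_a$, equations (5) and (4) give
$$\varepsilon(zP_a(x))=\varepsilon(R\,\tau^{2a+2}(c'')zc'x)=\varepsilon(Rz\,\tau^2(c'')c'x)=\varepsilon(zx).$$
Replacing $z$ by $\tau^2z$ gives $\varepsilon(P_a(x)z)=\varepsilon(xz)$. Thus $P_a$ is self-adjoint. Hence $c_a$ lies in $C_a\otimes C_a$ and is the copairing for $\varepsilon_C$. Taking adjoints in $\tau P_a=P_a\tau P_a$ shows that $P_a$ commutes with $\tau$.

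**(P5).** Let $\sigma=\tau^{\pm1}$, so that $\tau^2\sigma^{-1}=\sigma$. By (3),
$$\theta_\pm x=\sigma(xc')c''=\sigma(c')\sigma(x)c''=\sigma\big(c'\sigma^{-1}(x)\big)c''=x\theta_\pm.\tag{6}$$
So $\theta_\pm\in C_0$. For $x\in C_0$, equation (6) gives $\theta_\pm x=\theta_\pm\tau(x)$. For $y\in C_1$, equations (6) and (5) give
$$\theta_+y=\tau(c')\tau(y)c''=\tau(y)\tau^3(c')c''=\theta_-\tau(y).$$

**(P4) and (P6).** Let $d'\otimes d''$ be a second copy of the copairing, and put
$$B(k,l)=\tau^k(c')\,\tau^l(d')\,c''d''\qquad(k,l\in\mathbb Z/4).$$
The definition of $c_a$ and (4) give $h_{a,j}=B(2a,j)$. Substituting $x=\theta_\pm$ in (6) gives
$$\theta_+^2=B(1,2),\qquad\theta_+\theta_-=B(1,0),\qquad\theta_-^2=B(3,2).$$
For even $k$, equations (3) and (4) give
$$B(k,l)=\tau^k(d''c')\tau^l(d')c''=\tau^{k+2}(d')\tau^k(c')\tau^l(d'')c''=B(k+l+2,k).$$
Thus $h_{0,0}=B(2,0)=h_{1,0}$, $\ h_{0,1}=h_{0,3}=B(1,0)$, and $h_{1,j}=B(j,2)$. These are (P4) and (P6).

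By Theorem A, we obtain a pin TQFT $Z_A$. The construction commutes with symmetric monoidal functors.

### 5.2 Comparison with Turzillo's construction

Axioms (A1)–(A13) of [Tu] for a Turzillo datum say the following.

* $A$ is a finite-dimensional Frobenius algebra with $c'c''=R^{-1}1$.
* $\lambda$ is an involutive solution of the braid relation.
* A strand slides, by means of $\lambda$, across the pairing, the product and $\tau$.
* The left and right curls agree, and $\tau^2$ equals this curl.
* $\tau$ is self-adjoint, and $\tau m=m\lambda(\tau\otimes\tau)$, where $m$ is the product.

Let $\mathcal D$ be the category whose objects are the formal powers $A^{\otimes n}$ and whose morphisms are the linear maps generated by these data. It is a rigid symmetric monoidal category with symmetry $\lambda$.

In $\mathcal D$, the right curl is $\phi(x)=c'\varepsilon(xc'')$, so $\varepsilon(y\phi(x))=\varepsilon(xy)$. The left curl is $\phi^{-1}$, so $\tau^4=\phi^2=\mathrm{id}$. Thus $\tau$ is an anti-automorphism, and self-adjointness gives $\varepsilon\tau=\varepsilon$. So $A$ is a half twist algebra in $\mathcal D$. Conversely, a half twist algebra in sVect with scalar $R$ is a Turzillo datum with the Koszul crossing.

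Equation (5) is Turzillo's description of his NS and R state spaces. We write $A_{NS}\subset A$ for the first of these. It is the underlying algebra of $C_0$.

The partition functions agree too. By the invariance theorem of [Tu], the state sum of a closed surface may be computed from any of its ribbon diagrams, with one factor $R$ for each complementary disc. Use a disc with bands attached. Each crosscap is one band with $\pm1$ half twists, and contributes $\theta_\pm$. Each handle is a pair of interlocked bands, and contributes $B(0,0)=h$ or $B(2,2)=\tilde h$. A band with $j$ half twists has $q=j$ [Tu, §II.2], and there is one complementary disc. So the state sum is $R\,\varepsilon(w)=\varepsilon_C(w)$, where $w$ is the monomial in the normal form of the surface.

This proves Theorem B(1). ∎

### 5.3 Superalgebras

**Lemma 7.** *Let $A$ be a half twist algebra in sVect. Then $Z_A$ is semisimple. For a primitive idempotent $e\in C_0$, write $Re=R_ee$, and let $p\in\{0,1\}$ be the parity of $eC_1$. Then*
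$$\varepsilon_C(e)=2^p\,d^2R_e^2\quad\text{for some nonzero integer }d.$$

*Proof.* By (3), $Rc'\otimes c''$ is a separability idempotent, so $A$ is a semisimple algebra. By [Wa], it is a product of blocks of two types. Type $p=0$ is $\operatorname{End}(V)$ for a super vector space $V$. Type $p=1$ is $M_n\otimes\mathrm{Cl}_1$, where $M_n$ is even and $\mathrm{Cl}_1$ has an odd generator $\Gamma$ with $\Gamma^2=1$. The supercentre $C_0$ is spanned by the block idempotents. So $Z_A$ is semisimple.

Fix a block, with unit $e$. Let tr be the ordinary trace, where $\operatorname{tr}(x+y\Gamma)=\operatorname{tr}x$ in type 1. Then $\varepsilon(x)=\operatorname{tr}(gx)$ for an even invertible $g$. Restoring the Koszul sign in Definition 2 gives
$$\tau^2(x)=(-1)^{|x|}gxg^{-1}.$$
In type 0, the line $eC_1$ is spanned by $\Pi g^{-1}$, where $\Pi$ is the parity operator of $V$. In type 1, it is spanned by $g^{-1}\Gamma$. So its parity is $p$.

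Since $\tau^4=\mathrm{id}$, the element $g^2$ is scalar. Write $g=t\gamma$ with $t\in\mathbb C^\times$ and $\gamma^2=1$, and put $d=\operatorname{tr}\gamma\in\mathbb Z$. In matrix units, the copairing on the block is
$$\sum_{\nu=0}^{p}\sum_{j,l}E_{jl}\,g^{-1}\Gamma^\nu\otimes E_{lj}\Gamma^\nu .$$
Multiplying its legs gives $R_e^{-1}=2^p\operatorname{tr}(g^{-1})=2^pd/t$. Hence $d\ne0$ and $\varepsilon_C(e)=R_etd=2^pd^2R_e^2$. ∎

Splitting $A$ according to the eigenvalues of $R$ expresses it as a product of Turzillo data. So $Z_A$ is the state sum with the central element $R$ inserted at each vertex.

**Lemma 8.** *Let $k\ge0$ and $d\ge1$ be integers. Each of $I(\alpha,k)$ and $D(\alpha,k)$ is $Z_A$ for some $A$ in sVect with scalar vertex weight $R=\alpha2^{-k/2}/d$.*

*Proof.* Consider three half twist algebras.

| Algebra | $\varepsilon$ | $\tau$ | $c'c''$ | $\theta_\pm$ |
|---|---|---|---|---|
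| $M_d$ | trace | transpose | $d$ | $1$ |
| $\mathrm{Cl}_1$ | $\varepsilon(1)=\sqrt2$ | $\Gamma\mapsto i\Gamma$ | $\sqrt2$ | $\zeta^{\pm1}$ |
| $\mathbb C\times\mathbb C$ | sum | swap | $1$ | $0$ |

The last two columns are multiplicative under graded tensor products. Take $M_d\otimes\mathrm{Cl}_1^{\otimes k}$, as in the examples of [Tu], and multiply its counit by $\alpha$. This is a single block, with the stated $R$ and with $\theta_\pm=\zeta^{\pm k}/\alpha$. By the proof of Lemma 5, its theory is $I(\alpha,k)$. Tensoring with $\mathbb C\times\mathbb C$ gives two copies of this block exchanged by $\tau$, whose theory is $D(\alpha,k)$. ∎

Products of algebras give direct sums of theories. So Lemmas 5–8 prove Theorem B(2). ∎

### 5.4 Arbitrary crossings

We use two published theorems. Combining them follows the approach of Etingof and Gelaki to cotriangular Hopf algebras [EG].

* **Reconstruction** [Ma, §3.1]. Let $\mathcal D$ be a small rigid symmetric monoidal category with a strong monoidal functor to finite-dimensional vector spaces. The functor need not be symmetric. It lifts to a symmetric monoidal functor into the finite-dimensional comodules of a cotriangular Hopf algebra.
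* **Deligne's theorem** [De, 0.5–0.6]. Let $\mathcal C$ be an essentially small $\mathbb C$-linear abelian rigid symmetric monoidal category with $\operatorname{End}(\mathbf 1)=\mathbb C$. Suppose that, for each object $X$, the length of $X^{\otimes n}$ grows at most exponentially. Then there is an exact faithful $\mathbb C$-linear symmetric monoidal functor $\mathcal C\to\mathrm{sVect}$.

**Proposition 9.** *For every Turzillo datum $A$ there is a half twist algebra $A'$ in sVect with the same scalar $R$ and the same partition function. Moreover, $A_{NS}$ is a semisimple algebra.*

*Proof.* Apply reconstruction to the category $\mathcal D$ of §5.2, and call the resulting comodule category $\mathcal C$. Then $A$ is a half twist algebra in $\mathcal C$. The length of $X^{\otimes n}$ is at most $(\dim_{\mathbb C}X)^n$, so Deligne's theorem gives a functor $F:\mathcal C\to\mathrm{sVect}$.

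Put $A'=F(A)$. Then $Z_{A'}\cong F\circ Z_A$. Since $F$ fixes scalars, $R$ and the partition function are unchanged.

By Lemmas 7 and 4, $F(L_h)$ is invertible. As $F$ is exact and faithful, $L_h$ is invertible on $C_0$. So $h^{-1}c_0'\otimes c_0''$ is a separability idempotent for the underlying algebra $A_{NS}$. ∎

**Proof of Theorem B(3).** Let $A$ be a Turzillo datum, and take $A'$ as in Proposition 9. By Lemma 7, each summand of $Z_{A'}$ has $\alpha_j^2=2^{p_j}d_j^2R^2$ with $p_j\equiv k_j\pmod2$. Hence
$$\alpha_j2^{-k_j/2}\in R\,\mathbb Q^\times\quad\text{for all }j.$$
So the state sum of $A$ is the partition function of a theory of the stated form. If $Z$ arises from $A$, then $Z$ is semisimple by Proposition 9. Therefore $Z\cong Z_{A'}$ by Lemma 5.

Conversely, suppose the numbers $\alpha_j2^{-k_j/2}$ are rational multiples of one another. Using the replacement $(\alpha,k)\mapsto(-\alpha,k+4)$, arrange that all $k_j\geq0$ and that all ratios are positive. Then $\alpha_j2^{-k_j/2}=d_jR$ for one scalar $R$ and positive integers $d_j$. The product of the algebras of Lemma 8 is a Turzillo datum with the required theory. ∎

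The same argument determines the range of the spin models of [BT].

**Corollary 10.** *The partition functions of complex Barrett–Tavares spin models with vertex weight $R$ are exactly the finite sums*
$$\sum_j\big(2^{p_j/2}d_jR\big)^{\chi}\,\mathrm{Arf}^{\,p_j},\qquad d_j\in\mathbb Z_{\ge1},\quad p_j\in\{0,1\},$$
*where $\mathrm{Arf}$ takes values $\pm1$.*

*Proof.* Such a model is a Turzillo datum without $\tau$. Use its curl $\phi$ in place of $\tau^2$. The reduction to sVect in Proposition 9 is unchanged. The construction of $C_a$ and $c_a$, equation (2) and Lemma 7 involve only even powers of $\tau$, so they apply too. The values in genus $g$ are $\varepsilon_C(h^g)$ for even spin structures and $\varepsilon_C(h^{g-1}\tilde h)$ for odd ones [BT]. This gives the formula. Lemma 8 realizes every such sum. ∎

## 6. Proof of Theorem C

**Necessity.** Condition 1 follows from Lemma 4. By their values in $I(1,1)$, the surfaces $\varepsilon(h_{0,j})$ for $j=0,1$ are $T_0,K_0$. Likewise, the surfaces $\varepsilon(h_{1,j})$ for $j=0,1,2,3$ are $T_0,K_2,T_4,K_6$. Let $n_{a,l}$ be the superdimension of the $i^l$-eigenspace of $\tau$ on $C_a$. By (1),
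$$\varepsilon(h_{a,j})=\sum_l(-1)^l\,n_{a,l}\,i^{jl},\tag{7}$$
where $l\in\{0,2\}$ if $a=0$, and $l\in\mathbb Z/4$ if $a=1$. This gives condition 2.

**Sufficiency.** Subtract the semisimple partition function given by condition 1. By necessity, the difference still satisfies condition 2. So we may assume that $f$ vanishes when $\chi<0$. We realize $f$ by a local algebra; similar non-semisimple examples appear in [KOK, CMS].

For each pair $(a,l)$ as above, choose a super vector space $V_{a,l}$ with a nondegenerate even bilinear form satisfying
$$b(x,y)=(-1)^{l+|x||y|}\,b(y,x).$$
The form is symmetric on one homogeneous part and alternating on the other. So every integer superdimension is possible. Adding $\mathbb C^{2|2}$ if necessary, we may assume that the even part of $V_{0,0}$ has dimension at least 2.

Let $V$ be the orthogonal sum of these spaces. With $\omega$ even, put
$$C_0=\mathbb C1\oplus V_{0,0}\oplus V_{0,2}\oplus\mathbb C\omega,\qquad C_1=\bigoplus_lV_{1,l}.$$
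Define $xy=b(x,y)\omega$ for $x,y\in V$, and $\omega V=V\omega=0$, $\omega^2=0$. Set $\varepsilon(1)=f(S^2)$, $\varepsilon(V)=0$ and $\varepsilon(\omega)=1$. Let $\tau$ fix $1$ and $\omega$, and act by $i^l$ on $V_{a,l}$.

The product is associative and the pairing is nondegenerate, which gives (P1). The symmetry of $b$ gives (P2) and (P3).

For even $x$ in $C_0\cap(V\oplus\mathbb C\omega)$, the operator $L_x\tau^{j+2}$ is nilpotent. So (1) gives $h_{a,j}=\varepsilon(h_{a,j})\,\omega$. By (7) and condition 2, we can choose the superdimensions so that
$$h_{0,0}=h_{1,0}=f(T_0)\omega,\qquad h_{0,1}=f(K_0)\omega,$$
$$h_{1,1}=f(K_2)\omega,\qquad h_{1,2}=f(T_4)\omega,\qquad h_{1,3}=f(K_6)\omega.$$
In particular, (P4) holds.

Every complex symmetric $2\times2$ matrix is the Gram matrix of two vectors in $\mathbb C^2$. So there are even vectors $v_\pm\in V_{0,0}$ with
$$b(v_+,v_+)=f(K_2),\qquad b(v_+,v_-)=f(K_0),\qquad b(v_-,v_-)=f(K_6).$$
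Put $\theta_\pm=v_\pm+f(\mathbb{RP}^2_\pm)\,\omega$, where $\mathbb{RP}^2_\pm$ has $\mathrm{ABK}=\zeta^{\pm1}$. Then (P6) holds. Axiom (P5) holds because $\theta_\pm$ annihilates $V_{0,2}$ and $C_1$.

By Theorem A, this algebra defines a pin TQFT. Its partition function equals $f$ on the eight surfaces with $\chi\ge0$ by construction. It vanishes on all other surfaces by Lemma 4. ∎
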